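# Stable limits of multilinear forms in infinite variance random variables, with applications to spectral estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a sequence of multilinear forms of fixed degree, with arbitrary coefficients, has a stable limit. The variables are i.i.d. with power law tails of index $\alpha\in(0,2)$. The criterion is necessary and sufficient, and both it and the norming constants are computed from the coefficients by an explicit recursion. For quadratic forms in symmetric variables, it says that the mutual information of the matrix $(|a_{ij}|^\alpha)$ tends to infinity. This gives an infinite variance counterpart of de Jong's central limit theorem. As applications, we find the limit laws of lag window spectral estimators for heavy-tailed linear processes and of portmanteau statistics with a growing number of lags.

## 1. Introduction

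Many statistics for time series and spatial data are, to first order, multilinear forms
$$
Q(\mathbf a)=\sum_{|J|=d}a_J\,\varepsilon_J,\qquad \varepsilon_J=\prod_{i\in J}\varepsilon_i , \tag{1.1}
$$
in an i.i.d. sequence $(\varepsilon_i)_{i\in\mathbb Z}$. Here $J$ runs through the $d$-element subsets of $\mathbb Z$, and the coefficients change with the sample size. Under suitable moment conditions, the asymptotic normality of such forms is well understood. The theorems of de Jong [10, 11] cover arbitrary coefficients. Nualart and Peccati [23] gave a necessary and sufficient condition for Gaussian variables, in terms of contractions of the coefficients. Nourdin, Peccati and Reinert [22] showed that the same condition yields a normal limit for other distributions.

Data from insurance and telecommunications often call for models with infinite variance. Throughout, we assume that for some $\alpha\in(0,2)$ and $\kappa\in[-1,1]$,
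$$
\lim_{x\to\infty}x^\alpha P(\pm\varepsilon_1>x)=\frac{1\pm\kappa}{2},\qquad
E\varepsilon_1=0\ \text{ if }\alpha>1,\qquad \varepsilon_1\text{ is symmetric if }\alpha=1. \tag{1.2}
$$
In this setting, limit theorems are available for special coefficients. Davis and Resnick [9] proved that sample autocovariances at fixed lags have stable limits. Kokoszka and Taqqu [18] and Can, Mikosch and Samorodnitsky [7] obtained stable limits for Toeplitz forms generated by a fixed sequence. For dense arrays, on the other hand, one finds multiple stable integrals [2]; see [3, 14] for related work on disordered systems. Dong, Heiny and Yao [13] treat general matrices under a condition which makes the off-diagonal part, that is, (1.1), negligible. To our knowledge, no characterization of the coefficients that give a stable limit has been available, even for $d=2$.

This gap is felt in spectral analysis. The smoothed periodogram of a heavy-tailed linear process has been known to be consistent since the work of Klüppelberg and Mikosch [17]. Its limit distribution requires a theory for band matrices of growing width, and appears to have remained unknown. The same applies to portmanteau statistics, whose limits are known for a fixed number of lags [21].

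We solve the characterization problem under (1.2), in every degree. For $d=2$, the answer is short. Regard $(a_{ij})$ as a symmetric matrix with zero diagonal, and put
$$
p_{ij}=\frac{|a_{ij}|^\alpha}{\sum_{k,l}|a_{kl}|^\alpha},\qquad p_i=\sum_jp_{ij},\qquad
\mathcal I(\mathbf a)=\sum_{i,j}p_{ij}\log\frac{p_{ij}}{p_ip_j}. \tag{1.3}
$$
For symmetric variables, $Q(\mathbf a_n)$ can be normalized to have a nondegenerate stable limit if and only if the mutual information $\mathcal I(\mathbf a_n)$ tends to infinity. The norming constant is then $(\mathcal I(\mathbf a_n)\sum_{i<j}|a_{n,ij}|^\alpha)^{1/\alpha}$. In higher degrees, the logarithm in (1.3) becomes the volume of a polytope.

Our starting point is the method of [7]. There, a spectral statistic is viewed as a quadratic form indexed by its coefficients. Remainders are controlled, uniformly in the sample size, by an $\ell^\alpha\log\ell$ functional of the coefficients, using a tail bound from [24]. We construct a functional of this kind which is sharp for every array. It then controls remainders, identifies the norming and separates stable from nonstable limits.

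Several ingredients have precedents. For $d=2$, our functional is essentially the one used by Cambanis, Rosiński and Woyczyński [6] to characterize the a.s. convergence of stable quadratic series; see also [19]. Recursive truncation along subsets of coordinates appears in Kallenberg and Szulga [16] and Latała and Zinn [20]. The logarithmic factors in the tails of multiple stable integrals were found in [25]. Stable limits for $U$-statistics were derived by Poisson approximation in [8].

Section 2 introduces the functional. Section 3 contains the criterion, a multivariate limit theorem and examples. Section 4 treats spectral estimators and portmanteau statistics. Moment and tail bounds for multilinear forms are proved in the Appendix.

## 2. Preliminaries on coefficient arrays

An *array of degree $d$* is a family of numbers indexed by the $d$-element subsets of $\mathbb Z$, finitely many of which are nonzero. We write $\mathit{const}$ and $c$ for positive constants which do not depend on the array.

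Let $\mathbf b$ be a nonnegative array; in applications, $b_J=|a_J|^\alpha$. Only sets $J$ with $b_J>0$ are considered, and all functionals vanish at the zero array. We define the *size* $N(\mathbf b)$ by recursion on $d$. For $d=1$, put $N(\mathbf b)=\sum_ib_i$. For $d\ge2$ and $1\le|I|<d$, the *section* $\mathbf b^I=(b_{I\cup L})_{L\cap I=\emptyset}$ is an array of degree $d-|I|$. Put
$$
s_I=N(\mathbf b^I),\qquad \mathbf s^k=(s_I)_{|I|=k},\qquad C(\mathbf b)=\max_{1\le k<d}N(\mathbf s^k).
$$
Write $u(I)=\sum_{i\in I}u_i$. For $t,\theta>0$, let $v_J(t,\theta)$ be the volume of the bounded polytope
$$
\Big\{u\in\mathbb R^J:\ b_Je^{u(J)}=t,\quad s_Ie^{u(I)}\le\theta\ \text{ for }\emptyset\ne I\subsetneq J\Big\}. \tag{2.1}
$$
Volume means Lebesgue measure in any $d-1$ of the coordinates. For $d=1$, we set $v_J(t,\theta)=1$. In all degrees, let $V(t,\theta)=\sum_Jb_Jv_J(t,\theta)$. For $d\ge2$, with $C=C(\mathbf b)$, the recursion is completed by
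$$
v_J=v_J(C,C),\qquad V(\mathbf b)=\sum_Jb_Jv_J,\qquad N(\mathbf b)=C(\mathbf b)+V(\mathbf b). \tag{2.2}
$$
We display the array as an argument only when necessary. The functionals $C,V,N$ are homogeneous of order one in $\mathbf b$. The numbers $N(\mathbf s^k)$ will play the part that contraction norms play in the Gaussian theory.

By induction, $N\ge C\ge\sum_is_i\ge\sum_Jb_J$. Moreover, for $|L|<k<d$, the section of $\mathbf s^k$ at $L$ is one of the arrays which define $C(\mathbf b^L)$. Consequently,
$$
s_I\ge b_J\quad(\emptyset\neq I\subsetneq J),\qquad N\big((\mathbf s^k)^L\big)\le s_L\quad(1\le|L|<k<d). \tag{2.3}
$$
The volume $v_J(t,\theta)$ increases with $\theta$. Translating one coordinate by $\log\lambda$ also gives
$$
v_J(\lambda t,\theta)\le v_J(t,\theta)\le v_J(\lambda t,\lambda\theta),\qquad\lambda\ge1. \tag{2.4}
$$

The next lemma is central to the paper. It shows that $C$ controls the effect of moving the faces of the polytopes.

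**Lemma 2.1.** *Let $\mathbf b\ne0$ and $\ell\ge1$.*

(a) *If $d\ge2$ and $t/C,\ \theta/C\in[e^{-\ell},e^\ell]$, then $\sum_Jb_J|v_J(t,\theta)-v_J|\le\mathit{const}\;C\ell^{d-1}$.*

(b) *If $d\ge1$, $R\ge N$ and $t/R,\ \theta/R\in[e^{-\ell},e^\ell]$, then $V(t,\theta)\le\mathit{const}\;R\ell^{d-1}$.*

**Proof.** Part (b) is trivial for $d=1$. For $d\ge2$, it follows from (a), since
$$
V(t,\theta)\le V+\mathit{const}\;C\big(\ell+\log(R/C)\big)^{d-1}\le\mathit{const}\;R\ell^{d-1}.
$$
It remains to deduce (a) in degree $d$ from (b) in lower degrees.

By (2.4), both $v_J(t,\theta)$ and $v_J$ lie between $v_J(C,Ce^{-2\ell})$ and $v_J(C,Ce^{2\ell})$. Let $u$ belong to the larger of the last two polytopes but not to the smaller. Then
$$
\tau=\max_{\emptyset\ne I\subsetneq J}s_Ie^{u(I)}\in(Ce^{-2\ell},Ce^{2\ell}].
$$
Suppose that the maximum is attained at $I$, with $|I|=k$. By (2.3), the vector $(u_i)_{i\in I}$ lies in the polytope of $\mathbf s^k$ with parameters $(\tau,\tau)$. The other coordinates satisfy
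$$
b_Je^{u(J\setminus I)}=Cs_I/\tau,\qquad s_{I\cup L}\,e^{u(L)}\le s_I\quad(\emptyset\ne L\subsetneq J\setminus I).
$$
Hence they lie in the polytope of $\mathbf b^I$ with parameters $(Cs_I/\tau,s_I)$.

Integrate over $k-1$ coordinates in $I$, over $d-k-1$ coordinates in $J\setminus I$, and over $u(I)$. This change of variables has Jacobian one. The sum in (a) is therefore at most
$$
\sum_{k=1}^{d-1}\int_{Ce^{-2\ell}}^{Ce^{2\ell}}\sum_{|I|=k}v_I(\mathbf s^k;\tau,\tau)\,V(\mathbf b^I;Cs_I/\tau,s_I)\,\frac{d\tau}\tau .
$$
By (b) with $R=s_I$, the last factor is at most $\mathit{const}\;s_I\ell^{d-k-1}$. By (b) with $R=C$, we have $\sum_Is_Iv_I(\mathbf s^k;\tau,\tau)\le\mathit{const}\;C\ell^{k-1}$. The integration contributes the factor $4\ell$. $\square$

**Example 2.2.** Let $d=2$. Then $s_i=\sum_jb_{ij}$, $C=2\sum_{i<j}b_{ij}$ and
$$
v_{ij}(t,\theta)=\log^+\frac{\theta^2b_{ij}}{t\,s_is_j}. \tag{2.5}
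$$
In the notation (1.3), $v_{ij}=\log^+(p_{ij}/(p_ip_j))$. Since $x\log^+(1/x)\le1/e$,
$$
0\le 2V/C-\mathcal I\le1/e. \tag{2.6}
$$
Suppose that $b_{ij}\le K$ and that at most $Kn$ indices occur. Then $(p_i)$ has entropy at most $\log(Kn)$, while $(p_{ij})$ has entropy at least $\log(C/K)$. Thus $\mathcal I\le\log(K^3n^2/C)$ and, with a constant depending on $K$,
$$
N\le\mathit{const}\;C\big(1+\log^+(n^2/C)\big). \tag{2.7}
$$

We now give the volumes a probabilistic meaning. By the quantile transformation, we may assume that $(\varepsilon_i,\eta_i)$ are i.i.d. pairs with
$$
P(\eta_i>x)=1/x\quad(x\ge1),\qquad|\varepsilon_i|^\alpha=G(\eta_i).
$$
Here $G$ is nondecreasing, $G(x)\le\mathit{const}\;x$, and $G(x)/x\to1$ as $x\to\infty$. If $\varepsilon_i$ is symmetric, we take it to be symmetric given $\eta_i$.

Write $\eta_I=\prod_{i\in I}\eta_i$. Call $J$ *$\theta$-regular* if $s_I\eta_I\le\theta$ whenever $\emptyset\ne I\subsetneq J$, and put
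$$
E_J(t,\theta)=\{b_J\eta_J>t,\ J\text{ is }\theta\text{-regular}\}.
$$

**Lemma 2.3.** (a) *We have*
$$
P(b_J\eta_J\in d\tau,\ J\text{ is }\theta\text{-regular})\le b_Jv_J(\tau,\theta)\,\tau^{-2}d\tau,
$$
*with equality on $[\theta,\infty)$ if $d\ge2$. In particular, $P(E_J(t,\theta))\le b_Jv_J(t,\theta)/t$.*

(b) *Let $d\ge2$, $t\ge\theta$ and $E_J=E_J(t,\theta)$. For $1\le|I|<d$,*
$$
\sum_{J\supset I}P(E_J\mid\eta_i,\ i\in I)\le\mathit{const}\;\theta/t .
$$
*Moreover,*
$$
\sum_{J\ne J',\ J\cap J'\ne\emptyset}P(E_J\cap E_{J'})\le\mathit{const}\;(\theta/t)\sum_JP(E_J).
$$

(c) *For $d\ge2$ and $\theta\ge C$, the probability that some $J$ is not $\theta$-regular is at most*
$$
\mathit{const}\;(C/\theta)\big(1+\log(\theta/C)\big)^{d-2}.
$$

**Proof.** (a) The vector $(\log\eta_i)_{i\in J}$ has density $e^{-u(J)}$ on the positive orthant, which gives the inequality. If $\tau\ge\theta$, the polytope lies in this orthant, because $s_{J\setminus\{i\}}\ge b_J$. The last assertion follows from (2.4).

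(b) The first sum vanishes unless $R=\theta/\eta_I\ge s_I$. The event $E_J$ implies the event $E_{J\setminus I}(t/\eta_I,R)$ for the array $\mathbf b^I$. By (a), (2.4) and Lemma 2.1(b), the sum is at most
$$
V(\mathbf b^I;R,R)\,\eta_I/t\le\mathit{const}\;\theta/t.
$$
For the second bound, condition on $(\eta_i)_{i\in J}$ and sort the sets $J'$ according to $I=J\cap J'$.

(c) Take a minimal nonempty set $I$ with $s_I\eta_I>\theta$, and let $k=|I|$. By (2.3), the event $E_I(\theta,\theta)$ occurs for the array $\mathbf s^k$. The probability is thus at most $\sum_{k<d}V(\mathbf s^k;\theta,\theta)/\theta$. Apply Lemma 2.1(b) with $R=C$. $\square$

## 3. The i.i.d. case

We state the limit theorems in Section 3.1. The convergence is proved in two steps: the large terms form a Poisson process (Section 3.2), and the others are negligible (Section 3.3). Examples follow in Section 3.4.

### 3.1. The criterion for a stable limit

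Fix $d\ge2$ and let $\mathbf a_n$ be nonzero arrays of degree $d$. Write $C_n,V_n,N_n$ for the functionals of $b_{n,J}=|a_{n,J}|^\alpha$. The weights
$$
\pi_{n,J}=b_{n,J}v_{n,J}/V_n
$$
form a probability distribution whenever $V_n>0$. Put
$$
\beta_n=\kappa^d\sum_J\pi_{n,J}\operatorname{sgn}a_{n,J},\qquad c_\alpha=\int_0^\infty x^{-\alpha}\sin x\,dx .
$$
As usual, $S_\alpha(\cdot,\cdot,\cdot)$ denotes the stable law with given scale, skewness and shift.

**Theorem 3.1.** *Assume (1.2). There exist $\mu_n\in\mathbb R$ and $c_n>0$ such that $(Q(\mathbf a_n)-\mu_n)/c_n$ converges weakly to a nondegenerate stable law if and only if*
$$
V_n/C_n\to\infty \tag{3.1}
$$
*and $\beta_n$ has a limit $\beta$. In this case,*
$$
V_n^{-1/\alpha}Q(\mathbf a_n)\Longrightarrow S_\alpha(c_\alpha^{1/\alpha},\beta,0).
$$

The condition on $\beta_n$ is void when $\kappa=0$. Condition (3.1) depends on the law of $\varepsilon_1$ only through $\alpha$. For $d=2$, it is equivalent to $\mathcal I(\mathbf a_n)\to\infty$ by (2.6), which yields the statement in the Introduction.

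The applications require a multivariate version. Let $(\Gamma_j)$ be the arrival times of a unit rate Poisson process, and let $Y_0$ be an independent copy of $\sum_j\Gamma_j^{-2/\alpha}$.

**Theorem 3.2.** *Assume (1.2) and (3.1). Let $y_{n,J}\in\mathbb R^q$ be uniformly bounded vectors whose distribution under $(\pi_{n,J})$ converges weakly to $\sigma$. Then*
$$
\Big(V_n^{-1/\alpha}\sum_Jy_{n,J}|a_{n,J}|\varepsilon_J,\ \ n^{-2/\alpha}\sum_{i=1}^n\varepsilon_i^2\Big)\Longrightarrow(Z,Y_0),
$$
*where $Z$ is independent of $Y_0$ and*
$$
\log Ee^{\mathrm i\langle z,Z\rangle}=-c_\alpha\int|\langle z,y\rangle|^\alpha\Big(1-\mathrm i\kappa^d\operatorname{sgn}\langle z,y\rangle\tan\frac{\pi\alpha}2\Big)\sigma(dy). \tag{3.2}
$$
*The imaginary term is omitted for $\alpha=1$.*

**Proof of Theorem 3.1.** Sufficiency is Theorem 3.2 with $y_{n,J}=\operatorname{sgn}a_{n,J}$, applied along subsequences on which the distribution of these signs converges.

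Conversely, suppose that $(Q(\mathbf a_n)-\mu_n)/c_n\Longrightarrow Y$, with $Y$ stable and nondegenerate. Lemma A.3 at $x=N_n$ and tightness give $N_n=O(c_n^\alpha)$. By Lemma A.2, $Q(\mathbf a_n)/c_n$ is then bounded in $L^p$ for every $p<\alpha$. Hence $\mu_n/c_n$ is bounded, and $E|Y|^p<\infty$ for all $p<\alpha$. The index of $Y$ is therefore at least $\alpha$, so that
$$
P(|Y|^\alpha\ge x)=O(1/x). \tag{3.3}
$$
Since $Y$ is nondegenerate, Lemma A.2 also gives $c_n^\alpha=O(N_n)$.

If $V_n/C_n$ is bounded along a subsequence, then $C_n$, $N_n$ and $c_n^\alpha$ are of the same order there. Apply Lemma A.3 at the point $4xc_n^\alpha$ and let $n\to\infty$. We obtain $P(|Y|^\alpha\ge x)\ge c\,x^{-1}\log x$ for large $x$, contradicting (3.3). This proves (3.1).

Finally, the sufficiency part and the convergence of types theorem show that $(\beta_n)$ has only one limit point. $\square$

### 3.2. Poisson convergence of the large terms

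In this subsection and the next, we assume (3.1) and suppress $n$. By homogeneity, we may take $V=1$, so that $C\to0$. Put $\theta=\sqrt C$ and $W_J=|a_J|\varepsilon_J$. By Lemma 2.3(c), all $J$ are $\theta$-regular with probability tending to one. By Lemma 2.1(a), uniformly in $\tau>0$,
$$
\sum_J|b_Jv_J(\tau,\theta)-\pi_J|\le o(1)\,(1+|\log\tau|)^{d-1}. \tag{3.4}
$$
The same bound holds with $2\theta$ in place of $\theta$.

For $\delta\in(0,1)$, let
$$
A_J=\{\delta<b_J\eta_J\le1/\delta,\ J\text{ is }\theta\text{-regular}\}.
$$
Define $\nu$ on $\mathbb R\setminus\{0\}$ by $\nu\{x:\pm x>t\}=\frac12(1\pm\kappa^d)t^{-\alpha}$. Let $\nu_\delta$ be its restriction to $\{\delta<|x|^\alpha\le1/\delta\}$.

**Lemma 3.3.** *Under the assumptions of Theorem 3.2, the points $(W_J,y_J)$ for which $A_J$ occurs converge in distribution to a Poisson process with mean measure $\nu_\delta\otimes\sigma$. Their mean measures converge weakly to $\nu_\delta\otimes\sigma$. The convergence is joint with $n^{-2/\alpha}\sum_{i=1}^n\varepsilon_i^2\Longrightarrow Y_0$, and the two limits are independent.*

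**Proof.** Fix $t>0$. Lemma 2.3(a) and (3.4) give
$$
\sum_J\big|P(E_J(t,\theta))-\pi_J/t\big|\to0 .
$$
On $E_J(t,\theta)$, every $\eta_i$ with $i\in J$ exceeds $t/\theta$, which tends to infinity. Hence $|W_J|^\alpha=(1+o(1))b_J\eta_J$ there, uniformly in $J$.

Next we consider the signs. The events $\{\eta_1>x\}$ and $\{|\varepsilon_1|^\alpha>x\}$ differ by an event of probability $o(1/x)$. Thus, by (1.2),
$$
E\big[(\operatorname{sgn}\varepsilon_1-\kappa)1_{\{\eta_1>x\}}\big]=o(1/x).
$$
Fix all coordinates except the $i$th. The section of $E_J(t,\theta)$ in $\eta_i$ is either empty or an interval $(l,l']$ with $l\ge t/\theta$. In the second case, the section of $E_J(t,2\theta)$ contains $(l,2l]$, which has probability $1/(2l)$. Replacing the $d$ signs by $\kappa$, one at a time, we find
$$
\sum_J\Big|E\big[(\operatorname{sgn}\varepsilon_J-\kappa^d)1_{E_J(t,\theta)}\big]\Big|\le o(1)\sum_JP(E_J(t,2\theta))\to0 .
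$$
Together, these facts prove the convergence of the mean measures.

We now use [1], Theorem 2. Suppose that each of finitely many events $F_k$ is independent of the family of events outside a neighborhood $\mathcal N_k\ni k$. The theorem bounds the total variation distance between their indicators and independent Poisson variables with the same means by
$$
4\sum_k\sum_{l\in\mathcal N_k}P(F_k)P(F_l)+4\sum_k\sum_{l\in\mathcal N_k\setminus\{k\}}P(F_k\cap F_l). \tag{3.5}
$$
Apply it to the events
$$
A_J\cap\{(W_J,y_J)\in D\}\qquad\text{and}\qquad\{n^{-1/\alpha}|\varepsilon_i|\in D'\},\quad1\le i\le n.
$$
Here $D$ and $D'$ range over finite families of disjoint continuity sets, the latter bounded away from zero. Two events are neighbors if their index sets, $J$ or $\{i\}$, intersect.

The sum of all the probabilities is bounded. Distinct events with the same index set are disjoint, and events of the second kind have probability $O(1/n)$. Lemma 2.3(b) with $t=\delta$ therefore shows that (3.5) is $O(\theta+1/n)$. This gives joint convergence of the two point processes to independent Poisson processes.

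Finally, $n^{1-2/\alpha}E\varepsilon_1^21_{\{|\varepsilon_1|\le xn^{1/\alpha}\}}\le\mathit{const}\;x^{2-\alpha}$. Letting $x\downarrow0$, we pass from the second point process to the sum of squares. $\square$

### 3.3. Negligibility of the remaining terms

In the following lemma, the dimension may grow with $n$. This is needed for the portmanteau statistics.

**Lemma 3.4.** *Let $y_J$ be vectors with uniformly bounded Euclidean norms, and put $B_\delta=\sum_Jy_JW_J1_{A_J}$. For every $x>0$,*
$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\Big|\sum_Jy_JW_J-B_\delta+1_{\{\alpha>1\}}EB_\delta\Big|>x\Big)=0 .
$$

**Proof.** Write $h_J=y_JW_J1_{A_J}$ and $g_J=y_JW_J-h_J$. For $r>\alpha$, Lemma 2.3(a) gives
$$
E\sum_{J\ \theta\text{-regular}}\min(1,|g_J|^r)\le\mathit{const}\int_{\tau\notin(\delta,1/\delta]}\min(1,\tau^{r/\alpha})\,V(\tau,\theta)\,\frac{d\tau}{\tau^2}.
$$
By (3.4), the upper limit of the right-hand side is at most $\mathit{const}\,(\delta^{r/\alpha-1}+\delta)$. Hence
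$$
\sum_J|g_J|^r\stackrel P\longrightarrow0\qquad\text{as }n\to\infty\text{ and then }\delta\downarrow0. \tag{3.6}
$$

For $\alpha<1$, take $r=1$. For $\alpha=1$, the $g_J$ are orthogonal given $(\eta_i)$. Take $r=2$ and apply Chebyshev's inequality conditionally.

Let $\alpha>1$. Write $E_i$ for integration over $(\varepsilon_i,\eta_i)$, and $\Pi_I=\prod_{i\in I}(1-E_i)$. By Lemma A.2, the variables $(\sum_J|g_J|^2)^{1/2}$ are uniformly integrable. Thus (3.6) and Lemma A.1 give $E|\sum_J\Pi_Jg_J|\to0$. Since $E\varepsilon_1=0$, we have $\Pi_JW_J=W_J$. It therefore suffices to compare $\sum_J\Pi_Jh_J$ with $B_\delta-EB_\delta$.

By Hoeffding's decomposition,
$$
B_\delta-EB_\delta-\sum_J\Pi_Jh_J=\sum_{1\le|I|<d}\Pi_IH_I,\qquad H_I=\sum_{J\supset I}E\big(h_J\mid(\varepsilon_i,\eta_i),\ i\in I\big).
$$
The terms $\Pi_IH_I$ are orthogonal. For fixed $\delta$, we have $|h_J|\le\mathit{const}\;1_{A_J}$, so Lemma 2.3(b) gives $|H_I|\le\mathit{const}\;\theta$. The second moment of the difference is therefore at most
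$$
\sum_IE|H_I|^2\le\mathit{const}\;\theta\sum_JP(A_J)\to0.\qquad\square
$$

**Proof of Theorem 3.2.** By Lemma 3.3, $B_\delta-1_{\{\alpha>1\}}EB_\delta$ converges jointly with the normalized sum of squares. Its limit is independent of $Y_0$ and has log-characteristic function
$$
\iint\big(e^{\mathrm ix\langle z,y\rangle}-1-1_{\{\alpha>1\}}\mathrm ix\langle z,y\rangle\big)\,\nu_\delta(dx)\,\sigma(dy).
$$
As $\delta\downarrow0$, this tends to (3.2); for $\alpha=1$, we use the symmetry of $\nu$. Lemma 3.4 and the standard approximation theorem for weak convergence ([4], Theorem 4.2) finish the proof. $\square$

### 3.4. Examples

**Example 3.5.** Let $a_{ij}=\pm1$ on the edges of a $D$-regular graph with $n$ vertices, and let $\kappa=0$. Then $\mathcal I=\log(n/D)$. A stable limit exists exactly when $D=o(n)$, and the norming is $(\frac12nD\log(n/D))^{1/\alpha}$. No choice of signs produces a stable limit on the complete graph. In the Gaussian case, by contrast, most choices of signs produce a normal limit.

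**Example 3.6.** In higher degrees, crude bounds on the sizes of the sections often suffice. Suppose that $n\ge3$ indices occur. By (A.1),
$$
c\le P\Big(\max_Jb_J\eta_J>N\Big)\le P\Big(\max_i\eta_i>Kn\Big)+\frac{(\log Kn)^{d-1}}N\sum_Jb_J .
$$
Choosing $K=2/c$ gives $N\le\mathit{const}\,(\log n)^{d-1}\sum_Jb_J$. Applying this bound to the sections and to $\mathbf s^k$, we also obtain
$$
C\le\mathit{const}\,(\log n)^{d-2}\sum_Jb_J .
$$
Thus, up to errors $O(\log\log n)$, we may replace $\log s_I$ by $\log\sum_{J\supset I}b_J$ and $\log C$ by $\log\sum_Jb_J$.

(i) Let $a_J=1$ for the subsets of $\{1,\dots,n\}$ of diameter at most $m=\lfloor n^\omega\rfloor$, where $0<\omega<1$. Such arrays arise for higher order spectra. After division by $\log n$, the polytopes converge to the simplex $\{u_i\ge\omega,\ u(J)=1+(d-1)\omega\}$. Hence (3.1) holds and
$$
V_n\sim\frac{n\,m^{d-1}(\log(n/m))^{d-1}}{((d-1)!)^2}.
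$$

(ii) Let $n$ be a large prime and $d\ge3$. Let $a_J=1$ for the $n(n-1)/2$ arithmetic progressions of length $d$ modulo $n$. The limiting polytope is $\{u\in[0,1]^d:u(J)=2\}$. Again (3.1) holds, and
$$
V_n\sim\frac{2^{d-1}-d}{2(d-1)!}\,n^2(\log n)^{d-1}.
$$

## 4. The linear process case

Let $X_t=\sum_j\psi_j\varepsilon_{t-j}$, where $\Psi=\sum_j\psi_j^2>0$ and
$$
\sum_j|j|\,|\psi_j|^p<\infty\qquad\text{for some }p\in(0,1]\text{ with }p<\alpha. \tag{4.1}
$$
Put $\rho(h)=\Psi^{-1}\sum_j\psi_j\psi_{j+h}$. The object to be estimated is the normalized power transfer function $f(\lambda)=\sum_h\rho(h)\cos h\lambda$. The sample autocorrelations are
$$
\rho_{n,X}(h)=\sum_{t=1}^{n-|h|}X_tX_{t+|h|}\Big/\sum_{t=1}^nX_t^2 .
$$

Let $w$ be even and Riemann integrable, with $|w|\le w(0)=1$ and $w=0$ outside $[-1,1]$. Assume that $\|w\|_\alpha^\alpha=\int_0^1|w|^\alpha>0$. The lag window estimator and its deterministic counterpart are
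$$
\widehat f_n(\lambda)=\sum_hw(h/m)\rho_{n,X}(h)\cos h\lambda,\qquad f_m(\lambda)=\sum_hw(h/m)\rho(h)\cos h\lambda .
$$
On the number of lags $m=m_n$, we assume only that
$$
m\to\infty,\qquad m/n\to0. \tag{4.2}
$$
The rate of convergence will be
$$
\gamma_n=\Big(\frac n{m\log(n/m)}\Big)^{1/\alpha}.
$$

**Theorem 4.1.** *Assume (1.2), (4.1) and (4.2). For $\lambda_1,\dots,\lambda_q\in[0,\pi]$,*
$$
\gamma_n\big(\widehat f_n(\lambda_k)-f_m(\lambda_k)\big)_{k\le q}\Longrightarrow\big(2f(\lambda_k)Z_k/Y_0\big)_{k\le q}.
$$
*Here $Z$ is independent of $Y_0$ and is given by (3.2), with $\sigma$ the law of $w(U)(\cos\Theta_1,\dots,\cos\Theta_q)$. The variable $U$ is uniform on $[0,1]$. The vector $\Theta$ is independent of $U$ and uniform on the closed subgroup of $(\mathbb R/2\pi\mathbb Z)^q$ generated by $(\lambda_1,\dots,\lambda_q)$.*

**Proof.** We begin with the innovations. Let $a_{uv}=1$ if $1\le u<v\le n$ and $v-u\le m$, and let $a_{uv}=0$ otherwise. Then $C_n\sim2nm$ and $m\le s_u\le2m$ for large $n$. By (2.5), $v_{uv}=\log(n/m)+O(1)$ uniformly. Hence $V_n\sim nm\log(n/m)$, and (3.1) holds.

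Under $(\pi_{n,J})$, the lag $v-u$ is asymptotically uniform on $\{1,\dots,m\}$ in total variation. Put
$$
Q_n(\lambda)=\sum_{1\le u<v\le n}w\big((v-u)/m\big)\cos\big((v-u)\lambda\big)\,\varepsilon_u\varepsilon_v .
$$
Weyl's equidistribution theorem and Theorem 3.2 yield
$$
\Big(V_n^{-1/\alpha}\big(Q_n(\lambda_k)\big)_{k\le q},\ n^{-2/\alpha}\sum_{u=1}^n\varepsilon_u^2\Big)\Longrightarrow(Z,Y_0). \tag{4.3}
$$

Fix $\lambda$ and write $T(g)=\sum_{s,t=1}^ng_{s-t}X_sX_t$. Then $\widehat f_n(\lambda)=T(g)/T(g^0)$, where $g_h=w(h/m)\cos h\lambda$ and $g_h^0=1_{\{h=0\}}$. With $[n]=\{1,\dots,n\}$,
$$
T(g)=\sum_{j,k}\psi_j\psi_k\sum_{u,v:\ u+j,\,v+k\in[n]}g_{u-v+j-k}\,\varepsilon_u\varepsilon_v .
$$

*The diagonal terms.* The coefficient of $\varepsilon_u^2$ has the form $\Psi f_m(\lambda)1_{\{u\in[n]\}}+e_u$. Put $\bar\psi(l)=\sum_{|j|\ge l}|\psi_j|$. If $u\in[n]$ has distance $l$ from the complement of $[n]$, then $|e_u|\le\mathit{const}\;\bar\psi(l)$. If $u\notin[n]$ has distance $l$ from $[n]$, then $|e_u|\le\bar\psi(l)^2$.

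By (4.1), $\sum_l\bar\psi(l)^\alpha<\infty$. The Cauchy–Schwarz inequality now gives $\sum_u|e_u|^{\alpha/2}=O(\sqrt n)$. Apply Lemma A.2 in degree one to the variables $\varepsilon_u^2$, which have index $\alpha/2$, and use monotone convergence. We obtain
$$
\sum_u|e_u|\varepsilon_u^2=O_P(n^{1/\alpha})=o_P(V_n^{1/\alpha}).
$$

*The off-diagonal terms.* Let $T_{jk}$ be the inner sum in $T(g)$, restricted to $u\ne v$, and put
$$
D_{jk}=T_{jk}-2\cos\big((j-k)\lambda\big)Q_n(\lambda).
$$
This quadratic form involves at most $3n$ variables. Its coefficients are bounded by 4, and at most $4nm$ of them are nonzero. By (2.7) and Lemma A.2,
$$
E|D_{jk}|^p\le\mathit{const}\;V_n^{p/\alpha},\qquad\text{uniformly in }j,k.
$$

Now fix $j,k$ and let $l=j-k$. Apart from $O(m)$ boundary pairs, the coefficient of $D_{jk}$ at lag $h$ is $g_{h+l}+g_{h-l}-2g_h\cos l\lambda$. Riemann integrability gives
$$
\sum_h\big|w((h\pm l)/m)-w(h/m)\big|^\alpha=o(m).
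$$
The array of $D_{jk}$ therefore has $C=o(nm)$, and (2.7) shows that its size is $o(V_n)$. By Lemma A.2 and dominated convergence,
$$
E\Big|\sum_{j,k}\psi_j\psi_kD_{jk}\Big|^p\le\sum_{j,k}|\psi_j\psi_k|^pE|D_{jk}|^p=o(V_n^{p/\alpha}).
$$

Since $\sum_{j,k}\psi_j\psi_k\cos((j-k)\lambda)=\Psi f(\lambda)$, we have shown that
$$
T(g)=\Psi f_m(\lambda)\sum_{u=1}^n\varepsilon_u^2+2\Psi f(\lambda)Q_n(\lambda)+o_P(V_n^{1/\alpha}).
$$
For $g^0$, each $T_{jk}$ has at most $n=o(nm)$ nonzero coefficients. The same argument gives
$$
T(g^0)=\Psi\sum_{u=1}^n\varepsilon_u^2+o_P(V_n^{1/\alpha}).
$$
The numbers $f_m(\lambda)$ are bounded, and $n^{2/\alpha}V_n^{-1/\alpha}\sim\gamma_n\to\infty$. The theorem follows from (4.3). $\square$

**Remark 4.2.** The rate $\gamma_n$ is faster than the classical rate $\sqrt{n/m}$. Also in contrast to the classical theory, the components of $Z$ are dependent, because $\sigma$ is not concentrated on the coordinate axes. One may replace $f_m$ by $f$ whenever $\gamma_n|f_m-f|\to0$. This holds, for example, for ARMA processes if $w=1$ near the origin and $m/\log n\to\infty$.

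We finish with tests for white noise. For $w=1_{[-1,1]}$, the first statistic below is the Box–Pierce statistic, up to scaling. General $w$ gives the statistic of Hong [15].

**Theorem 4.3.** *Assume (1.2) and (4.2). Then*
$$
\Big(\gamma_n^2\sum_{h=1}^mw(h/m)^2\rho_{n,\varepsilon}(h)^2,\ \ \gamma_n\max_{1\le h\le m}|w(h/m)\rho_{n,\varepsilon}(h)|\Big)
\Longrightarrow\Big(\frac{\|w\|_\alpha^2\sum_j\Gamma_j^{-2/\alpha}}{Y_0^2},\ \frac{\|w\|_\alpha\Gamma_1^{-1/\alpha}}{Y_0}\Big).
$$

**Proof.** Use the band array of the previous proof, scaled so that $V=1$. For a pair $J$ with lag $h$, let $y_J$ be $w(h/m)$ times the $h$th unit vector of $\mathbb R^m$. Up to a factor $1+o(1)$, the vector $(\gamma_nw(h/m)\rho_{n,\varepsilon}(h))_{h\le m}$ equals $\sum_Jy_JW_J$ divided by $n^{-2/\alpha}\sum_{i\le n}\varepsilon_i^2$.

Fix $\delta$. Since $\theta^2=C$, formula (2.5) gives $v_J(\delta,\theta)\le v_J+\log(1/\delta)$. Hence $P(A_J)=O(1/(nm))$ uniformly in $J$, and $|EB_\delta|=O(m^{-1/2})$. By Lemma 2.3(b) and the independence of disjoint pairs, two events $A_J$ with the same lag occur with probability $O(\theta+1/m)$.

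With probability tending to one, the nonzero coordinates of $B_\delta$ are thus single terms $w(h/m)W_J$. Lemma 3.3, with the scalar marks $w(h/m)$, gives the joint limit of their sum of squares, their maximum modulus and the denominator. As $\delta\downarrow0$, the moduli of the limit points increase to a Poisson process with mean $\|w\|_\alpha^\alpha x^{-\alpha}$ on $(x,\infty)$. This is the process $(\|w\|_\alpha\Gamma_j^{-1/\alpha})$. Lemma 3.4 removes the truncation, in both the Euclidean and the maximum norm. $\square$

## Appendix

The first lemma is a standard symmetrization inequality; compare [12].

**Lemma A.1.** *Let $1\le p\le2$. Let $g_J\in L^p$ be functions of $(\varepsilon_i,\eta_i)_{i\in J}$, $|J|=d$, with values in a Euclidean space. Then, with a constant depending only on $d$,*
$$
E\Big|\sum_J\Pi_Jg_J\Big|^p\le\mathit{const}\;E\Big(\sum_J|g_J|^2\Big)^{p/2}.
$$

**Proof.** Color the indices independently and uniformly with $d$ colors. A given $J$ receives all colors with probability $d!/d^d$. By Jensen's inequality, it suffices to bound the sum over such $J$ for a fixed coloring.

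Given the variables of all colors but one, this is a sum of independent centered vectors. Symmetrization replaces the operators $1-E_i$ of that color by independent random signs $\xi_i$, at the cost of a factor $2^p$. Repeat this for each color. Finally, use Jensen's inequality and the orthogonality of the products $\xi_J$. $\square$

The next two lemmas show that $N^{1/\alpha}$ is the exact order of $Q(\mathbf a)$. We assume (1.2) and put $b_J=|a_J|^\alpha$.

**Lemma A.2.** *For $d\ge1$ and $0<p<\alpha<r$,*
$$
E\Big(\sum_J|a_J\varepsilon_J|^r\Big)^{p/r}\le\mathit{const}\;N^{p/\alpha},\qquad E|Q(\mathbf a)|^p\le\mathit{const}\;N^{p/\alpha}.
$$

**Proof.** Let $x\ge N$. By Markov's inequality and Lemma 2.3(a),
$$
P\Big(\sum_J(b_J\eta_J/x)^{r/\alpha}>1\Big)\le P(\text{some }J\text{ is not }x\text{-regular})+\int_0^\infty\min\big(1,(\tau/x)^{r/\alpha}\big)V(\tau,x)\frac{d\tau}{\tau^2}.
$$
Lemma 2.1(b) gives
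$$
V(\tau,x)\le\mathit{const}\;N\big(1+\log(x/N)+|\log(\tau/x)|\big)^{d-1}.
$$
Together with Lemma 2.3(c), this bounds the probability by $\mathit{const}\,(N/x)(1+\log(x/N))^{d-1}$. Since $|a_J\varepsilon_J|^\alpha\le\mathit{const}\;b_J\eta_J$, integration proves the first inequality.

For $\alpha<1$, the second inequality follows by taking $r=1$. For $\alpha=1$, take $r=2$ and use orthogonality given $(\eta_i)$. For $\alpha>1$, we may assume $p\ge1$, take $r=2$ and apply Lemma A.1. $\square$

**Lemma A.3.** *For $d\ge2$, $\mathbf a\ne0$, $\mu\in\mathbb R$ and $x\ge N$,*
$$
P\big(|Q(\mathbf a)-\mu|^\alpha>x/4\big)\ge c\,\frac{N+C\log(x/C)}x .
$$

**Proof.** Put $M=\max_Jb_J\eta_J$. We first prove, by induction on $d\ge1$, that
$$
P(M>x)\ge c\min(1,N/x),\qquad x>0. \tag{A.1}
$$
For $d=1$, independence gives $P(M>x)\ge1-\exp(-\min(1,N/x))$. Let $d\ge2$. By monotonicity, it suffices to consider $x\ge N$.

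Choose $k$ with $N(\mathbf s^k)=C$, and let $I^*$ attain $H=\max_{|I|=k}s_I\eta_I$. Let $(\eta_i')$ be an independent copy of $(\eta_i)$. Apply the induction hypothesis first to $\mathbf b^{I^*}$, conditionally on $(\eta_i)$, and then to $\mathbf s^k$:
$$
P\Big(\max_{J\supset I^*}b_J\eta_{I^*}\eta'_{J\setminus I^*}>x\Big)\ge c\,E\min(1,H/x)\ge\frac cx\int_0^x\min(1,C/y)\,dy .
$$
For each $i$, select $\eta_i$ or $\eta_i'$ by an independent fair coin. The selected sequence has the law of $(\eta_i)$. With probability $2^{-d}$, it reproduces the maximizing term above. Hence
$$
P(M>x)\ge c\,\frac Cx\big(1+\log(x/C)\big). \tag{A.2}
$$

Next, let $S$ count the events $E_J(x,x)$ that occur. By Lemma 2.3(a), (2.4) and Lemma 2.1(a),
$$
ES\ge\frac{V(2x,x)}{2x}\ge\frac{V(2C,C)}{2x}\ge\frac{V-\mathit{const}\;C}{2x}.
$$
Lemma 2.3(b) gives $ES^2\le(ES)^2+\mathit{const}\;ES$. By the Cauchy–Schwarz inequality,
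$$
P(M>x)\ge\frac{ES}{ES+\mathit{const}}\ge c\,\frac{(V-\mathit{const}\;C)^+}x .
$$
Combined with (A.2), this proves (A.1).

It remains to pass from $M$ to $Q(\mathbf a)$. Let $(\varepsilon_i')$ be an independent copy of $(\varepsilon_i)$, and put $\widetilde\varepsilon_i=(\varepsilon_i-\varepsilon_i')/2$. With independent random signs $\xi_i$, the sequence $(\varepsilon_i+\varepsilon_i')/2+\xi_i\widetilde\varepsilon_i$ has the law of $(\varepsilon_i)$. Evaluated at this sequence, $Q(\mathbf a)-\mu$ is a polynomial $F$ of degree at most $d$ in the signs. Its coefficients of degree $d$ are $a_J\widetilde\varepsilon_J$.

Bonami's inequality [5] states that $E_\xi F^4\le9^d(E_\xi F^2)^2$. The Paley–Zygmund inequality then gives
$$
P_\xi\Big(|F|\ge\tfrac12\max_J|a_J\widetilde\varepsilon_J|\Big)\ge\tfrac9{16}\,9^{-d}.
$$
By (1.2), $P(|\widetilde\varepsilon_i|^\alpha>y)\ge c_0\min(1,1/y)$ for some $c_0\in(0,1)$ and all $y>0$. Thus $|\widetilde\varepsilon_i|^\alpha$ stochastically dominates $\eta_i$ times an independent Bernoulli variable with mean $c_0$. It follows that
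$$
P\Big(\max_J|a_J\widetilde\varepsilon_J|^\alpha>x\Big)\ge c_0^d\,P(M>x).
$$
Since $2^\alpha<4$, the lemma follows from (A.1) and (A.2). $\square$
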